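# A short proof of the Coulombel–Williams theorem on amplified wavetrains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulombel and Williams proved that the WKB cascade for a weakly stable quasilinear hyperbolic boundary problem with periodic forcing is uniquely solvable, to all orders, on a fixed time interval. We give a short proof of the full theorem. It computes no corrector, uses no tame estimate, and treats all system sizes and multiplicities together.

## 1. The theorem

Write $x=(y,x_d)\in\mathbb R^{d-1}\times\mathbb R_+$, $\partial_0=\partial_t$ and $A_0=I$. Consider

$$\sum_{j=0}^dA_j(u)\partial_ju=0,\qquad b(u|_{x_d=0})=\varepsilon^2G\big(t,y,\varphi_0/\varepsilon\big),\qquad u|_{t<0}=0.\tag{1}$$

The real matrices $A_j$ and the $\mathbb R^p$-valued map $b$ are smooth near $0\in\mathbb R^N$, and $b(0)=0$. The function $G$ is periodic in its last variable. After rescaling $\varepsilon$, that variable lies in $\mathbb T=\mathbb R/2\pi\mathbb Z$. The hypotheses are those of [CW].

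**(H1)** For $\xi\ne0$, the eigenvalues of $\sum_{j\ge1}\xi_jA_j(0)$ are real, semisimple and of constant multiplicity. Either they are all simple, or $A_j=df_j$ for smooth fluxes $f_j$ and the same property holds, with the same multiplicities, for all $u$ near $0$.

In both cases the eigenvalues $\lambda_k(u,\xi)$ and their eigenprojectors are smooth for $u$ near $0$.

**(H2)** $A_d(0)$ is invertible and has $p$ positive eigenvalues, with $1\le p<N$. The matrix $B=db(0)$ has rank $p$.

Put $L_j(u)=A_d(0)^{-1}A_j(u)$, $L_j=L_j(0)$ and $L(\xi)=\sum_{j=0}^d\xi_jL_j$. For $\zeta=(\tau-i\gamma,\eta)$, let $\mathcal A(\zeta)=-iL(\zeta,0)$. If $\gamma>0$, this matrix has no imaginary eigenvalue and its stable subspace $E^s(\zeta)$ has dimension $p$. The bundle $E^s$ extends continuously to $\Sigma=\{|\zeta|=1,\ \gamma\ge0\}$ [Kr, Me].

**(H3)** The set $\Upsilon=\{\zeta\in\Sigma:\ker B\cap E^s(\zeta)\ne0\}$ lies in $\{\gamma=0\}$. On it, $\mathcal A$ is diagonalizable with imaginary eigenvalues. Near $\Upsilon$ in $\Sigma$ there are a smooth basis $E_1,\dots,E_p$ of $E^s$, a smooth invertible matrix $\Lambda$ and a smooth real function $\sigma$ such that
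$$B(E_1,\dots,E_p)=\Lambda\operatorname{diag}(\gamma+i\sigma,1,\dots,1).$$

**(H4)** $\varphi_0=\underline\tau t+\underline\eta\cdot y$, where $\beta=(\underline\tau,\underline\eta)\in\Upsilon$.

Let $i\omega_1,\dots,i\omega_M$ be the distinct eigenvalues of $\mathcal A(\beta)$. Put $\varphi_m=\varphi_0+\omega_mx_d$ and $\Phi=(\varphi_1,\dots,\varphi_M)$. For each $m$, exactly one $\lambda_k$ satisfies $\underline\tau+\lambda_k(0,\underline\eta,\omega_m)=0$. Let $\mathbf v_m$ be its $\xi$-gradient there, and let $\nu_m$ be the last component of $\mathbf v_m$. The index $m$ is *incoming* ($m\in\mathcal I$) if $\nu_m>0$ and *outgoing* ($m\in\mathcal O$) if $\nu_m<0$.

**(H5)** If $\alpha\in\mathbb Z^M$ has at least two nonzero entries, then $\det L(d(\alpha\cdot\Phi))\neq0$. For those $\alpha$ that also vanish on $\mathcal O$, the reciprocal of this determinant is polynomially bounded in $|\alpha|$.

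Call a function on $\{t\le T\}$ *admissible* if it lies in $C^\infty((-\infty,T];H^\infty)$ and vanishes for $t<0$. Equivalently, it vanishes for $t<0$ and all its derivatives are square integrable in all variables jointly. A *profile* is an admissible $\mathbb R^N$-valued function $U(t,x,\theta_1,\dots,\theta_M)$, with $\theta_m\in\mathbb T$. Its trace is $\Gamma U(t,y,\theta)=U(t,y,0,\theta,\dots,\theta)$.

Substituting $u=\varepsilon U(t,x,\Phi/\varepsilon)$ in (1) gives

$$\sum_{j=0}^dL_j(\varepsilon U)\Big(\varepsilon\partial_j+\sum_m\partial_j\varphi_m\,\partial_{\theta_m}\Big)U=0,\qquad \varepsilon^{-1}b(\varepsilon\Gamma U)-\varepsilon G=0.\tag{2}$$

The *WKB cascade* is (2), read as an identity of formal power series with $U=\sum_{n\ge0}\varepsilon^nU_n$.

**Theorem** ([CW, Theorem 1.10]). *Assume (H1)–(H5), and let $G$ be admissible on $\{t\le T_0\}$. There is $T\in(0,T_0]$ such that the WKB cascade has exactly one solution $(U_n)_{n\ge0}$ in profiles on $\{t\le T\}$. No $U_n$ depends on any $\theta_o$ with $o\in\mathcal O$.*

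*For all integers $N_1,N_2\ge0$, the function*
$$u^{\rm app}=\sum_{n=0}^{N_1+N_2}\varepsilon^{n+1}U_n(t,x,\Phi/\varepsilon)$$
*satisfies (1) with errors $O(\varepsilon^{N_1+1})$ in the interior and $O(\varepsilon^{N_1+2})$ on the boundary. Both errors are measured in $C((-\infty,T];H^{N_2})\cap L^\infty$.*

### Earlier work and what is new

These expansions were introduced formally in [MR, AM]. They were justified for linear problems in [CG] and for semilinear problems in [CGW]. The only proof of the theorem that I know is in Sections 2–4 of [CW]. Kilque's later study of two boundary phases [Ki] follows that derivation and adapts its bilinear estimate. The separate theorem on pulses in [CW] is not considered here.

The new proof makes three simplifications.

1. **No corrector is computed.** We treat the interior and boundary equations as one operator and apply a formal Lyapunov–Schmidt reduction. One paragraph replaces the six-step induction of [CW, §4.2].
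2. **No tame estimate is needed.** Coulombel and Williams describe their tame bilinear estimate as their main task. They prove it with a frequency decomposition and a lemma of Rauch and Reed. Here an $L^2$ bound and Leibniz's rule suffice.
3. **Outgoing waves are excluded at all orders at once**, by differentiating (2) in an outgoing variable.

There are also no separate arguments for $3\times3$, strictly hyperbolic and conservative systems.

From [CW] we keep the amplitude equation, its splitting into a Burgers term and a semilinear term, and the idea of bounding the symbol by the smaller frequency. All three are derived below. Leibniz's rule is used in [CW, §6] for pulses of finite regularity. The averaging operator and partial inverse are standard in geometric optics [JMR].

## 2. Linear preliminaries

Let $P_m$ be the spectral projectors of $\mathcal A(\beta)$. They are real, and
$$L(\beta,\omega)=\sum_m(\omega-\omega_m)P_m.$$
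Define $q_m(v,w)=\sum_j\partial_j\varphi_m\,(dL_j(0)v)\,w$.

We first recall Lax's identities [La]. Let $\lambda(u,\xi)$ be the eigenvalue attached to $m$, and $\pi(u,\xi)$ its eigenprojector. Differentiate
$$\Big(-\lambda L_0+\sum_{j\ge1}\xi_jL_j(u)\Big)\pi=0$$
at $(0,\underline\eta,\omega_m)$ and multiply by $P_m$ on both sides. Since $P_mL(d\varphi_m)=0$ and $\pi P_m=P_m$ there, we get
$$P_mL_jP_m=(\partial_{\xi_j}\lambda)P_mL_0P_m,\qquad P_mq_m(v,P_mw)=(d_u\lambda\cdot v)P_mL_0P_mw.$$
As $L_d=I$, it follows that $\nu_m\neq0$ and $P_mL_0P_m=P_m/\nu_m$. Hence

$$P_mL(\partial)P_m=X_mP_m,\qquad P_mq_m(v,P_mw)=\ell_m(v)P_mw,\tag{3}$$

where $X_m=\nu_m^{-1}(\partial_t+\mathbf v_m\cdot\nabla_x)$ and $\ell_m$ is a linear form.

By (H1), $q_m$ is symmetric on $\operatorname{ran}P_m$: either this space is a line, or $q_m$ is a Hessian. Therefore

$$q_m(V,\partial_\theta V)=\tfrac12\partial_\theta\, q_m(V,V)\quad\text{if }V=P_mV.\tag{4}$$

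We use three known linear facts. The first two are quoted from the literature in [CW]. The appendix proves them directly.

**(F1)** *We have $E^s(\beta)=\bigoplus_{m\in\mathcal I}\operatorname{ran}P_m$. Choose, by (H3), a real vector $e$ spanning $\ker B\cap E^s(\beta)$ and a real linear form $\underline b$ with kernel $BE^s(\beta)$. Put $e_m=P_me$ and*
$$X=\sum_{j=0}^{d-1}\chi_j\partial_j,\qquad \chi_j=\sum_{o\in\mathcal O,\ m\in\mathcal I}\frac{\underline bBP_oL_je_m}{\omega_m-\omega_o}.$$
*Then $\chi_0\ne0$.*

**(F2)** *For admissible $f(t,x)$, the problem $L(\partial)v=f$, $Bv|_{x_d=0}=0$ has a unique admissible solution.*

**(F3)** *Consider $(X_m+h\partial_\theta+Z)V=f$, where the scalar $h$, the matrix $Z$ and the source $f$ are admissible. If $m\in\mathcal I$, there is a unique admissible solution with prescribed admissible trace on $x_d=0$. If $m\in\mathcal O$ and $f=0$, the only admissible solution is $0$.*

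Fact (F3) is the method of characteristics. The equation is a linear ODE along curves on which $dx_d/dt=\nu_m$. Followed backwards, an incoming curve reaches the boundary, and an outgoing curve reaches $t<0$ without leaving the domain.

## 3. Reduction to one equation and its linearization

Expanded in $\varepsilon$, system (2) reads

$$\mathbf LU+\varepsilon\mathbf F(U)+O(\varepsilon^2)=0,\qquad \mathbf LU=(\mathcal LU,\,B\Gamma U),\quad \mathbf F=(F,H),\tag{5}$$

where
$$\mathcal L=\sum_mP_mD_m,\qquad D_m=\sum_l(\omega_l-\omega_m)\partial_{\theta_l},$$
$$F(U)=L(\partial)U+\sum_mq_m(U,\partial_{\theta_m}U),\qquad H(U)=\tfrac12d^2b(0)(\Gamma U,\Gamma U)-G.$$
The higher coefficients are polynomials in $U$ and its first derivatives (in $\Gamma U$ on the boundary), with no constant term.

Let $\overline U$ be the mean of $U$ in all the angles, and let $\mathbb E_mU$ be its mean in all angles except $\theta_m$. Put
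$$U^m=\mathbb E_mU-\overline U,\qquad \mathbb EU=\sum_mP_m\mathbb E_mU=\overline U+\sum_mP_mU^m.$$

The symbol of $D_m$ is $i\delta_m(\alpha)$, where $\delta_m(\alpha)=\sum_l(\omega_l-\omega_m)\alpha_l$. The numbers $\delta_m(\alpha)$ are the eigenvalues of $L(d(\alpha\cdot\Phi))$. By (H5), $\delta_m(\alpha)=0$ exactly when $\alpha_l=0$ for all $l\ne m$. Thus
$$\ker\mathcal L=\operatorname{ran}\mathbb E,\qquad P_m\mathbb E_m\mathcal L=0.$$

**Lemma 1.** *Every solution of the cascade is independent of $\theta_o$ for $o\in\mathcal O$.*

*Proof.* Suppose that $\partial_{\theta_o}U=\varepsilon^nW+\varepsilon^{n+1}W_1+\cdots$ with $W\neq0$. Differentiating the interior equation in $\theta_o$ gives
$$\mathcal LW=0,\qquad \mathcal LW_1+F'(U_0)W=0.$$
Since $W$ has zero mean in $\theta_o$, the first equation shows that $W=P_oW$ and that $W$ depends only on $(t,x,\theta_o)$. Apply $P_o\mathbb E_o$ to the second equation and use (3):
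$$X_oW+\ell_o(\mathbb E_oU_0)\,\partial_{\theta_o}W+P_oq_o(W,\partial_{\theta_o}\mathbb E_oU_0)=0.$$
By (F3), $W=0$, a contradiction. ∎

From now on we work in the space $\mathcal P$ of profiles that depend on no outgoing angle. Each $\delta_m(\alpha)$ is $O(|\alpha|)$. So (H5) gives $\kappa\ge0$ such that

$$|\delta_m(\alpha)|\gtrsim|\alpha|^{-\kappa}\quad\text{whenever }\alpha|_{\mathcal O}=0\text{ and }\delta_m(\alpha)\ne0.\tag{6}$$

Hence $\mathcal R=\sum_mP_mD_m^{-1}(1-\mathbb E_m)$ maps $\mathcal P$ to itself, and $\mathcal L\mathcal R=1-\mathbb E$.

**Lemma 2.** *The kernel $K$ of $\mathbf L$ on $\mathcal P$ consists of the profiles*

$$V=\overline V+\sum_{m\in\mathcal I}V^m,\qquad V^m=P_mV^m,\quad B\overline V|_{x_d=0}=0,\quad V^m|_{x_d=0}=a\,e_m,\tag{7}$$

*where $a(t,y,\theta)$ is a scalar function of mean zero, called the amplitude of $V$. For $f\in\mathcal P$ and admissible $h$, the equation $\mathbf LU=(f,h)$ is solvable in $\mathcal P$ if and only if*
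$$\Pi(f,h):=\big(\mathbb Ef,\ \underline b\,\partial_\theta(B\Gamma\mathcal Rf-h)\big)=0.$$

*Proof.* If $V=\mathbb EV\in\mathcal P$, then $\Gamma V$ is a function of $(t,y)$ plus a mean-zero function with values in $E^s(\beta)$. Separating these two parts in $B\Gamma V=0$ gives (7).

Every such sum is the trace of some $V=\mathbb EV$: extend each component by the factor $e^{-x_d}$. Since $B$ is onto, the functions $B\Gamma V$ are therefore exactly those annihilated by $\underline b\,\partial_\theta$. Finally, $\mathcal LU=f$ holds if and only if $\mathbb Ef=0$ and $U=\mathcal Rf+V$ with $V=\mathbb EV$. ∎

The following proposition is proved in Sections 4 and 5.

**Proposition 3.** *For some $T\in(0,T_0]$:*

*(a) the equation $\Pi\mathbf F(V)=0$ has a unique solution $U_0\in K$;*

*(b) the map $\Pi\mathbf F'(U_0):K\to\operatorname{ran}\Pi$ is bijective.*

**Proof of the theorem.** By Lemma 1 it suffices to solve the cascade uniquely in $\mathcal P$. By (5), the cascade is
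$$\mathbf LU_0=0,\qquad \mathbf LU_{n+1}=-\mathbf F_n\quad(n\ge0).$$
Here $\mathbf F_0=\mathbf F(U_0)$, and for $n\ge1$
$$\mathbf F_n=\mathbf F'(U_0)U_n+\mathbf g_n(U_0,\dots,U_{n-1}).$$
The form of $\mathbf g_n$ plays no role.

We claim that for each $n$ exactly one $(U_0,\dots,U_n)$ satisfies the equations through order $\varepsilon^n$ together with $\Pi\mathbf F_n=0$. By Lemma 2, this last condition is necessary and sufficient for solving the next equation. The case $n=0$ is (a). Assume the claim for $n-1$. The solutions of $\mathbf LU_n=-\mathbf F_{n-1}$ form a coset $U^*+K$. For $U_n=U^*+V$, the condition $\Pi\mathbf F_n=0$ reads
$$\Pi\mathbf F'(U_0)V=-\Pi\big(\mathbf F'(U_0)U^*+\mathbf g_n\big).$$
By (b), exactly one $V\in K$ satisfies it. This proves existence and uniqueness, with the same $T$ at every order.

For the error bounds, put $n=N_1+N_2$ and insert $\sum_{k\le n}\varepsilon^kU_k$ in the left sides of (2). For small $\varepsilon$, the results are smooth functions of $\varepsilon$ with values in every Sobolev space. Their Taylor coefficients through order $n$ vanish, so they are $O(\varepsilon^{n+1})$ in each of these spaces. By the chain rule and Sobolev embedding in $t$ and the angles, substituting $\Phi/\varepsilon$ or $\varphi_0/\varepsilon$ costs at most $\varepsilon^{-N_2}$ in $C(H^{N_2})\cap L^\infty$. The errors in (1) are these two expressions multiplied by $A_d(0)$ and by $\varepsilon$, respectively. They are therefore $O(\varepsilon^{N_1+1})$ and $O(\varepsilon^{N_1+2})$. ∎

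## 4. The reduced equation

For $o\in\mathcal O$ and distinct $l,m\in\mathcal I$, put $\rho=\omega_l-\omega_o$ and $\rho'=\omega_m-\omega_o$. Using Fourier coefficients in $\theta$, define

$$S_{olm}(u,v)=\sum_{jk\ne0}\frac{i\,jk}{\rho j+\rho'k}\,u_jv_k\,e^{i(j+k)\theta}.\tag{8}$$

The denominators are nonzero values of $\delta_o$, so they obey (6). The operator maps real functions to real functions.

**Lemma 4.** *Let $V\in K$ have amplitude $a$. The components of $\Pi\mathbf F(V)$ are*

$$\begin{aligned}
\overline{F(V)}&=L(\partial)\overline V,\\
\underline b\,\partial_\theta\big(B\Gamma\mathcal RF(V)-H(V)\big)&=Xa+Q(a,a)+\mu(\Gamma\overline V)\,\partial_\theta a+\underline b\,\partial_\theta G,\\
P_mF(V)^m&=X_mV^m+\ell_m(\overline V+V^m)\,\partial_{\theta_m}V^m\qquad(m\in\mathcal I).
\end{aligned}\tag{9}$$

*Here $\mu$ is a linear form and $Q(u,v)=c\,u\,\partial_\theta v+S(u,v)$, where $c\in\mathbb R$ and $S$ is a real linear combination of the operators (8).*

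*Proof.* We have
$$F(V)=L(\partial)\overline V+\sum_m\Big[L(\partial)V^m+q_m(\overline V+V^m,\partial_{\theta_m}V^m)\Big]+\sum_{l\ne m}q_m(V^l,\partial_{\theta_m}V^m).$$
Each bracket depends on one angle and has mean zero by (4). The last sum contains only Fourier modes with two nonzero entries. With (3), this gives the first and third lines of (9).

Since $\underline bBP_m=0$ for $m\in\mathcal I$, on $\mathcal P$ we have
$$\underline b\,\partial_\theta B\Gamma\mathcal Rf=\sum_{o\in\mathcal O}\underline bBP_o\,\partial_\theta\Gamma D_o^{-1}(f-\overline f).$$
On the $m$-th bracket, $\partial_\theta\Gamma D_o^{-1}$ acts as $(\omega_m-\omega_o)^{-1}\Gamma$. The normal derivative drops out because $P_oL_dP_m=0$. So the brackets contribute $Xa$ and terms of the forms $\mu(\Gamma\overline V)\partial_\theta a$ and $c\,a\partial_\theta a$. The term $-\underline b\,\partial_\theta H(V)$ contributes $\underline b\,\partial_\theta G$ and further terms of these two forms.

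At $x_d=0$, a term of the last sum is a constant vector times $a(\theta_l)(\partial_\theta a)(\theta_m)$. The identity
$$\frac{(j+k)k}{\rho j+\rho'k}=\frac k{\rho'}+\Big(1-\frac\rho{\rho'}\Big)\frac{jk}{\rho j+\rho'k}$$
shows that $\partial_\theta\Gamma D_o^{-1}$ sends this product to $a\partial_\theta a/\rho'+(1-\rho/\rho')S_{olm}(a,a)$. ∎

System (9) is triangular: it determines first $\overline V$, then $a$, then the $V^m$. Its second line is the Mach stem equation of [CW].

## 5. Solving the reduced equation

**Lemma 5.** *Let $g(t,y,\theta)$ be admissible.*

*(a) For small $T$, the equation $Xv+Q(v,v)=g$ has a unique admissible solution.*

*(b) If $a$ is admissible, the equation $Xv+Q(a,v)+Q(v,a)=g$ has a unique admissible solution on the whole interval where $a$ and $g$ are given.*

*Proof.* Since $\chi_0\ne0$, we may divide by $\chi_0$ and translate $y$ by a multiple of $t$ to arrange $X=\partial_t$. Let $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle_s$ refer to $H^s(\mathbb R^{d-1}\times\mathbb T)$. Fix an integer $r>\kappa+2+d/2$.

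*Bounds in $L^2$.* The symbol in (8) is $O(|j|^{\kappa+2})$. Indeed, if $|\rho'k|\ge2|\rho j|$, it is $O(|j|)$. Otherwise $|k|\lesssim|j|$, and (6) applies. In the same way it is $O(|k|^{\kappa+2})$. Young's inequality $L^1*L^2\subset L^2$ in the Fourier variables therefore bounds $\|S(u,v)\|_0$ by a multiple of $\|u\|_r\|v\|_0$, and also by a multiple of $\|u\|_0\|v\|_r$. Adding the Burgers term, with one integration by parts for the first inequality, we get

$$|\langle Q(u,v),v\rangle_0|\lesssim\|u\|_r\|v\|_0^2,\qquad \|Q(u,v)\|_0\lesssim\|u\|_r\|v\|_1,\qquad \|Q(u,v)\|_0\lesssim\|u\|_0\|v\|_r.\tag{10}$$

*Bounds in $H^s$.* The operator $Q$ obeys Leibniz's rule. For $|\alpha|\le s$, expand $\partial^\alpha Q(v,v)$ into terms $Q(\partial^{\alpha'}v,\partial^{\alpha-\alpha'}v)$ and pair them with $\partial^\alpha v$. Use the first bound in (10) when $\alpha'=0$, the second when $1\le|\alpha'|\le s/2$, and the third when $|\alpha'|>s/2$. This gives

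$$|\langle Q(v,v),v\rangle_s|\lesssim_s\|v\|_{r+\lfloor s/2\rfloor}\|v\|_s^2.\tag{11}$$

*Existence and uniqueness.* We use Friedrichs' method. Let $J_n$ be the orthogonal projection onto frequencies of size at most $n$. Solve the ODE
$$\partial_tv_n+J_nQ(v_n,v_n)=J_ng,\qquad v_n|_{t\le0}=0,$$
in $J_nL^2$. By (11),
$$\frac d{dt}\|v_n\|_s^2\lesssim_s\big(1+\|v_n\|_{r+\lfloor s/2\rfloor}\big)\|v_n\|_s^2+\|g\|_s^2.$$
For $s=2r$ this inequality is closed. It gives existence and a uniform $H^{2r}$ bound on an interval $[0,T]$ independent of $n$. For $s>2r$ we have $r+\lfloor s/2\rfloor\le s-1$. Gronwall's lemma and induction on $s$ then bound every $\|v_n\|_s$ on that same interval.

Consequently $v_n$ solves the untruncated equation with an error $(1-J_n)(Q(v_n,v_n)-g)$ that is $O(1/n)$ in $L^2$. The difference $w=v_n-v_{n'}$ satisfies
$$\partial_tw+Q(v_n,w)+Q(w,v_{n'})=O(1/n+1/n').$$
By (10) and Gronwall's lemma, $(v_n)$ is Cauchy in $C([0,T];L^2)$. By interpolation it is Cauchy in every $C([0,T];H^s)$. The limit, extended by zero, solves the equation on $(-\infty,T]$, and the equation gives smoothness in $t$. The same difference estimate gives uniqueness. This proves (a).

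For (b), Leibniz's rule and (10) give
$$|\langle Q(a,v)+Q(v,a),v\rangle_s|\lesssim_s\|a\|_{r+s}\|v\|_s^2\qquad(s\ge0).$$
Here the first two bounds in (10) are used for $Q(a,v)$ and the third for $Q(v,a)$. The same argument now applies with no restriction on $T$. ∎

**Proof of Proposition 3.** We solve the equations first and check the zero-mean conditions at the end.

(a) The first line of (9) and (F2) force $\overline V=0$. The second line and Lemma 5(a) then determine $a$. It remains to solve, for $m\in\mathcal I$,
$$X_mV^m+\ell_m(V^m)\partial_\theta V^m=0,\qquad V^m|_{x_d=0}=a\,e_m.$$
Uniqueness follows from (F3) applied to the difference of two solutions.

For existence, let $\tilde a$ solve $X_m\tilde a=0$ with trace $a$. It is a translate of $a$ for each $x_d$, and it is supported in $x_d\le\nu_mT$. Decrease $T$ so that $|\ell_m(e_m)x_d\,\partial_\theta\tilde a|\le\frac12$. Then
$$w\big(t,x,\theta+\ell_m(e_m)x_d\,\tilde a(t,x,\theta)\big)=\tilde a(t,x,\theta)$$
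defines an admissible function $w$, because this change of variables and its inverse have bounded derivatives of every positive order. Applying $X_m$, and using $X_mx_d=1$, gives $X_mw+\ell_m(e_m)w\partial_\theta w=0$. Take $V^m=w\,e_m$.

(b) An element of $\operatorname{ran}\Pi$ consists of $f_0(t,x)$, a mean-zero scalar $g$, and mean-zero functions $f_m=P_mf_m$. Let $a$ be the amplitude of $U_0$ and $v$ that of the unknown $V\in K$. Linearizing (9) at $U_0$ gives
$$\begin{aligned}
L(\partial)\overline V&=f_0,\\
Xv+Q(a,v)+Q(v,a)&=g-\mu(\Gamma\overline V)\partial_\theta a,\\
X_mV^m+\ell_m(U_0^m)\partial_\theta V^m+\ell_m(V^m)\partial_\theta U_0^m&=f_m-\ell_m(\overline V)\partial_\theta U_0^m,
\end{aligned}$$
with $B\overline V=0$ and $V^m=v\,e_m$ on $x_d=0$. These equations are solved uniquely, in this order, by (F2), Lemma 5(b) and (F3) in $\operatorname{ran}P_m$. None of these steps decreases $T$.

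It remains to check the means. For every $v$, the function $Q(v,v)$ has mean zero, because the symbol in (8) at $(j,-j)$ is odd in $j$. For every $V=P_mV$, the function $\ell_m(V)\partial_\theta V$ has mean zero by (3) and (4). By polarization, the linearizations of these expressions also have mean zero. So in both (a) and (b), the mean of the amplitude is annihilated by $X$ and the mean of $V^m$ by $X_m$. The first vanishes because it is zero for $t<0$. The second then vanishes because it is zero on $x_d=0$. ∎

This completes the proof of the theorem.

## Appendix. Proofs of (F1) and (F2)

Fact (F1) is from [CG]. For (F2), [CW] invokes the variable-coefficient theory of [Co, MS]. The classical Fourier–Laplace method, going back to Hersh [He], is enough.

**Proof of (F1).** Put $\zeta_\gamma=(\underline\tau-i\gamma,\underline\eta)$, so that
$$\mathcal A(\zeta_\gamma)=\sum_mi\omega_mP_m-\gamma L_0.$$
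Since $P_mL_0P_m=P_m/\nu_m$, first-order perturbation theory for a semisimple eigenvalue shows that the eigenvalues near $i\omega_m$ are $i\omega_m-\gamma/\nu_m+o(\gamma)$. Let $P^s(\gamma)$ be the spectral projector for the eigenvalues near $\{i\omega_m:m\in\mathcal I\}$. It is analytic near $\gamma=0$, and its range is $E^s(\zeta_\gamma)$ for small $\gamma>0$. Letting $\gamma\to0$ proves the first assertion.

Differentiating $[\mathcal A,P^s]=0$ at $\gamma=0$ gives
$$P_o\dot P^sP_m=\frac{iP_oL_0P_m}{\omega_m-\omega_o}\qquad(o\in\mathcal O,\ m\in\mathcal I).$$
Let $E(\gamma)=E_1(\zeta_\gamma/|\zeta_\gamma|)$. Since $\sigma(\beta)=0$, we have $E(0)=z\,e$ for some $z\in\mathbb C$. Differentiating $E=P^sE$ and using $\underline bBP^s(0)=0$ yields $\underline bB\dot E(0)=iz\chi_0$.

On the other hand, (H3) gives $\underline bB\dot E(0)=(1+i\dot\sigma)\,\underline b\Lambda_1$, where $\Lambda_1$ is the first column of $\Lambda(\beta)$. The number $\dot\sigma$ is real. Also $\underline b\Lambda_1\neq0$, because $\underline b$ annihilates the other columns of this invertible matrix. Hence $\chi_0\ne0$. ∎

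**Proof of (F2).** For $\gamma\ge1$, consider the transformed problem

$$(\partial_d-\mathcal A(\zeta))\hat v=\hat f\ \text{ on }\mathbb R_+,\qquad B\hat v(0)=0.\tag{12}$$

By (H3), continuity of $E^s$, compactness of $\Sigma$ and homogeneity,
$$|w|\lesssim\frac{|\zeta|}{\gamma}|Bw|\le|\zeta|\,|Bw|\qquad(w\in E^s(\zeta)).$$

The eigenprojectors in (H1) are bounded, so $R(\xi)=(i\xi-\mathcal A(\zeta))^{-1}$ is $O(1)$ for real $\xi$. From $i\xi R=I+\mathcal AR$ we also get $|R(\xi)|\lesssim|\zeta|/(1+|\xi|)$. Let $\mathcal G$ be the inverse Fourier transform of $R$. Then $\|\mathcal G\|_{L^2}\lesssim|\zeta|$, and convolution with $\mathcal G$ is uniformly bounded on $L^2$.

Extend $\hat f$ by zero to $x_d<0$. The $L^2(\mathbb R_+)$ solutions of the ODE are $\mathcal G*\hat f+\mathcal Gw$ with $w\in E^s(\zeta)$, since $\mathcal G(x_d)w=e^{x_d\mathcal A}w$ for such $w$ and $x_d>0$. The boundary condition is $Bw=-B(\mathcal G*\hat f)(0)$. It determines $w$, and $|w|\lesssim|\zeta|^2\|\hat f\|_{L^2}$. So (12) has a unique $L^2$ solution, and
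$$\|\hat v\|_{L^2}\lesssim|\zeta|^3\|\hat f\|_{L^2}.$$
The solution operator is holomorphic in $\tau-i\gamma$, being the inverse of an affine family of operators on a fixed subspace of $H^1(\mathbb R_+)$.

Now extend $f$ smoothly beyond $T$, with compact support in $t$, by Seeley's linear extension operator in the variable $t$ [Se]. Solve (12) for its Fourier–Laplace transform. By the Paley–Wiener theorem, $\hat v$ is the transform of a solution $v$ that vanishes for $t<0$ and has all its $(t,y)$-derivatives in $e^tL^2$. The equation gives the $x_d$-derivatives. Thus $\operatorname{Re}v$ is an admissible solution.

For uniqueness, extend a solution $v$ of the homogeneous problem in the same way. This preserves the boundary condition, and $L(\partial)v$ vanishes for $t<T$. Uniqueness for (12) and the Paley–Wiener argument, translated by $T$, show that $v$ vanishes for $t<T$. ∎

## References

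[AM] M. Artola, A. Majda, *Nonlinear development of instabilities in supersonic vortex sheets I*, Physica D 28 (1987).

[Co] J.-F. Coulombel, *Well-posedness of hyperbolic initial boundary value problems*, J. Math. Pures Appl. 84 (2005).

[CG] J.-F. Coulombel, O. Guès, *Geometric optics expansions with amplification for hyperbolic boundary value problems: linear problems*, Ann. Inst. Fourier 60 (2010).

[CGW] J.-F. Coulombel, O. Guès, M. Williams, *Semilinear geometric optics with boundary amplification*, Anal. PDE 7 (2014).

[CW] J.-F. Coulombel, M. Williams, *The Mach stem equation and amplification in strongly nonlinear geometric optics*, Amer. J. Math. 139 (2017). Numbering follows arXiv:1501.02793.

[He] R. Hersh, *Mixed problems in several variables*, J. Math. Mech. 12 (1963).

[JMR] J.-L. Joly, G. Métivier, J. Rauch, *Coherent and focusing multidimensional nonlinear geometric optics*, Ann. Sci. École Norm. Sup. 28 (1995).

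[Ki] C. Kilque, *Transverse instability of high frequency weakly stable quasilinear boundary value problems*, arXiv:2206.14447.

[Kr] H.-O. Kreiss, *Initial boundary value problems for hyperbolic systems*, Comm. Pure Appl. Math. 23 (1970).

[La] P. D. Lax, *Asymptotic solutions of oscillatory initial value problems*, Duke Math. J. 24 (1957).

[MR] A. Majda, R. Rosales, *A theory for spontaneous Mach stem formation in reacting shock fronts I*, SIAM J. Appl. Math. 43 (1983).

[Me] G. Métivier, *The block structure condition for symmetric hyperbolic systems*, Bull. London Math. Soc. 32 (2000).

[MS] A. Morando, P. Secchi, *Regularity of weakly well posed hyperbolic mixed problems with characteristic boundary*, J. Hyperbolic Differ. Equ. 8 (2011).

[Se] R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964).
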